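\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lw}{\mathcal{L}_{1,\infty}}
\newcommand{\eps}{\varepsilon}

\title[The Dixmier trace formula for the density of states]{A short proof of the Dixmier trace formula\\ for the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short proof of the Dixmier trace formulas for the density of states on manifolds of bounded geometry and on discrete metric spaces. Both follow from a single application of the min-max principle, which replaces the zeta function residues, commutator estimates and modulated operators of earlier proofs. The argument also shows that the volume growth conditions in these theorems, and the commutator condition in the underlying abstract theorem, can be omitted.
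\end{abstract}

\maketitle

\section{Introduction}

This note concerns the main theorems of Chapters~5 and~6 of Hekkelman's thesis~\cite{Thesis}, which first appeared in~\cite{AHMSZ} and~\cite{HM}. They are the discrete and the Riemannian form of one trace formula. We prove both, as Theorems~\ref{T:Discrete} and~\ref{T:Manifold}, together with the abstract theorem of Chapter~6, as Theorem~\ref{T:Abstract}. The other chapters of the thesis treat separate questions and are not discussed here.

Let $X$ be a metric space with a Borel measure $|\cdot|$ and a base point $x_0$. Write $B(x,R)$ for closed balls and $M_g$ for multiplication by $g$. A self-adjoint operator $H$ on $L_2(X)$ has \emph{density of states} (DOS) $\nu_H$, a Borel measure on $\R$, if
\begin{equation}\label{eq:DOS}
\lim_{R\to\infty}\frac{\Tr\big(f(H)M_{\chi_{B(x_0,R)}}\big)}{|B(x_0,R)|}=\int_\R f\,d\nu_H,\quad f\in C_c(\R).
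\end{equation}
The trace formula says that the same integral is obtained by applying a Dixmier trace $\Tr_\omega$ to $f(H)M_w$, where $w$ is a radial weight such as
\begin{equation}\label{eq:weight}
w(x)=\frac{1}{1+|B(x_0,d_X(x_0,x))|},\quad x\in X.
\end{equation}

Dixmier traces were related to traces per unit volume by Bellissard, van Elst and Schulz-Baldes~\cite{BES}. Azamov, McDonald, Sukochev and Zanin~\cite{AMSZ} proved the formula for Schr\"odinger operators on $\R^d$. The two later versions each carry a growth condition. For a discrete space whose distinct distances to $x_0$ are $r_0<r_1<\cdots$, the condition in~\cite{AHMSZ} is
\begin{equation}\tag{C}\label{eq:C}
\lim_{k\to\infty}\frac{|B(x_0,r_{k+1})|}{|B(x_0,r_k)|}=1.
\end{equation}
For a manifold, \cite[Chapter~6]{Thesis} assumes Property~(D): the function $V(r)=|B(x_0,r)|$ is $C^2$, $V'/V\in L_2(1,\infty)$, and $V''/V'\to0$ at infinity. We will not need Property~(D), and \eqref{eq:C} will serve only to evaluate a constant.

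Throughout, manifolds are smooth, connected and without boundary.

\begin{defn}
A Riemannian manifold $M$ has \emph{bounded geometry} if its injectivity radius is positive and each covariant derivative of its curvature tensor, of any order $\geq0$, is bounded. On such a manifold, $EBD^q(M)$, $q\geq1$, is the class of uniformly elliptic differential operators of order $q$ with bounded coefficients. That is, in normal coordinates centred at $x$, each derivative of each coefficient at the origin is bounded uniformly in $x$, and the principal symbol at the origin has modulus at least $c|\xi|^q$, with $c>0$ independent of $x$.
\end{defn}

\begin{thm}\label{T:Manifold}
Let $M$ be a non-compact Riemannian manifold of bounded geometry, let $P\in EBD^q(M)$ be self-adjoint on $L_2(M)$, and define $w$ by~\eqref{eq:weight}. Then $f(P)M_w\in\Lw$ for every $f\in C_c(\R)$. If $P$ has a density of states $\nu_P$, then for every extended limit $\omega$,
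\[
\Tr_\omega(f(P)M_w)=\int_\R f\,d\nu_P,\quad f\in C_c(\R).
\]
\end{thm}

The main theorem of~\cite[Chapter~6]{Thesis} is the case in which $q=2$, $P$ is lower-bounded, and $M$ has Property~(D).

\begin{thm}\label{T:Discrete}
Let $X$ be an infinite metric space whose balls are finite, equipped with the counting measure. Let $w:X\to(0,\infty)$ be a non-increasing function of $d_X(x_0,\cdot)$ with $M_w\in\Lw$. Then for every extended limit $\omega$ and every bounded operator $T$ on $\ell_2(X)$,
\[
\Tr_\omega(TM_w)=\Tr_\omega(M_w)\lim_{k\to\infty}\frac{\Tr\big(TM_{\chi_{B(x_0,r_k)}}\big)}{|B(x_0,r_k)|},
\]
provided the limit exists. In particular, if $H$ has a density of states, then
\[
\Tr_\omega(f(H)M_w)=\Tr_\omega(M_w)\int_\R f\,d\nu_H,\quad f\in C_c(\R).
\]
The weight~\eqref{eq:weight} satisfies the hypotheses, and under~\eqref{eq:C} it has $\Tr_\omega(M_w)=1$.
\end{thm}

The main theorem of~\cite[Chapter~5]{Thesis} assumes~\eqref{eq:C} throughout and takes $w$ strictly decreasing. Its last display is written for the normalisation $\Tr_\omega(M_w)=1$; as in~\cite{AHMSZ}, we keep the factor.

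Both theorems come from the following statement about operators on a Hilbert space.

\begin{thm}\label{T:Abstract}
Let $W$ be bounded and positive, and put $E_\eps:=\chi_{[\eps,\infty)}(W)$ for $\eps>0$. Let $T$ be a finite linear combination of operators $S^*S$, where each $S$ is bounded and $SW\in\Lw$. Then $TW\in\Lw$, each $E_\eps TE_\eps$ is trace-class, and for every extended limit $\omega$,
\begin{equation}\label{eq:Abstract}
\Tr_\omega(TW)=\lim_{\eps\downarrow0}\eps\,\Tr(E_\eps TE_\eps),
\end{equation}
provided the limit exists.

In particular, let $P$ be self-adjoint and lower-bounded, with $e^{-tP}W\in\Lw$ for all $t>0$. Then
\begin{equation}\label{eq:Heat}
\Tr_\omega(e^{-tP}W)=\lim_{\eps\downarrow0}\eps\,\Tr(e^{-tP}E_\eps),\quad t>0,
\end{equation}
provided the right-hand side exists.
\end{thm}

In~\cite{HM} and~\cite[Chapter~6]{Thesis}, formula~\eqref{eq:Heat} is proved under the further hypothesis that $e^{-tP}[P,W]$ is trace-class for all $t>0$.

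Let us compare the proofs; those in the works just cited are the only earlier ones known to us. There, \eqref{eq:Heat} is deduced from a zeta function residue theorem~\cite[Theorem~1.3.20]{LMSZ}, the Araki--Lieb--Thirring inequality and Duhamel's formula. To apply it on a manifold one needs Cwikel estimates, which are obtained from inequalities for sums of disjoint operators and uniform bounds for Dirichlet Laplacians. One also needs a trace-class estimate for the commutator, which is where Property~(D) enters, and finally an argument to pass from exponentials to $C_c(\R)$. The discrete theorem has a separate proof, through the modulated operators of Kalton, Lord, Potapov and Sukochev~\cite{KLPS} and several summation lemmas.

Our proof rests instead on the inequalities
\begin{equation}\label{eq:Scalar}
(x-\tfrac1n)_+\leq x\leq(x-\tfrac1n)_++\tfrac1n,\qquad 0\leq(x-\tfrac1n)_+\leq nx^2,\qquad x\geq0.
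\end{equation}
We substitute $W$ for $x$ and multiply by $S$ on the left and $S^*$ on the right. This preserves order, so $S$ never has to be commuted past $W$. On manifolds one estimate remains, namely $SM_w\in\Lw$, and it follows by comparison with a diagonal matrix. The only outside facts we use are the basic properties of singular values and Dixmier traces, and the standard Riemannian geometry and elliptic regularity recalled in Section~\ref{S:Prelims}.

Several ingredients are borrowed. The formulation in terms of the projections $E_\eps$ is that of~\cite{HM}, and the passage from $S^*SW$ to $SWS^*$ is a standard device, used for example in~\cite{AMSZ}. Splitting an operator into a trace-class part and a part of norm $O(1/n)$ is familiar from the treatment of the Dixmier trace by Connes and Moscovici~\cite[Appendix~A]{CM}, and is close in spirit to Pietsch's dyadic decompositions~\cite{Pietsch}. Lemma~\ref{L:Main} takes over the role of the eigenvalue formula of~\cite{KLPS}. Proposition~\ref{P:Cwikel} follows the Birman--Solomyak method of localising to cells of fixed size (see~\cite[Chapter~4]{Simon}), as does~\cite{HM}, and the count at its centre is an elementary case of~\cite[Lemma~4.3]{LeSZ}. What we add is Lemma~\ref{L:Main} and the shorter route that it opens.

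After the preliminaries, we prove Theorem~\ref{T:Abstract} in Section~\ref{S:Abstract}, Theorem~\ref{T:Manifold} in Section~\ref{S:Manifolds}, and Theorem~\ref{T:Discrete} in Section~\ref{S:Discrete}.

\section{Preliminaries}\label{S:Prelims}

\subsection{Operator theory}
Hilbert spaces are complex and separable, and $\N=\{0,1,2,\ldots\}$. The singular values of a compact operator $A$ are $\mu(0,A)\geq\mu(1,A)\geq\cdots$, and $\|A\|_2$ is its Hilbert--Schmidt norm. We write $A\in\Lw$ if
\[
\|A\|_{1,\infty}:=\sup_{k\geq0}\,(k+1)\mu(k,A)<\infty.
\]
Equivalently,
\begin{equation}\label{eq:Counting}
\#\{k:\mu(k,A)\geq\eps\}\leq\frac C\eps,\quad\eps>0,
\end{equation}
and the least such $C$ is $\|A\|_{1,\infty}$. Operators in $\Lw$ are Hilbert--Schmidt. The class is stable under adjoints and under composition with bounded operators.

By the min-max principle, for positive compact operators $A,B$ and $c\geq0$,
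\begin{equation}\label{eq:MinMax}
A\leq B+c\quad\Longrightarrow\quad\mu(k,A)\leq\mu(k,B)+c,\quad k\in\N.
\end{equation}
Likewise, if $B$ is any compact operator and $\|Au\|\leq\|Bu\|$ for all $u$, then $A$ is compact and $\mu(k,A)\leq\mu(k,B)$ for all $k$.

An \emph{extended limit} is a state $\omega$ on $\ell_\infty(\N)$ that vanishes on sequences tending to zero. The Dixmier trace $\Tr_\omega$ is the linear functional on $\Lw$ given on positive operators by
\[
\Tr_\omega(A)=\omega\bigg(\bigg\{\frac1{\log(n+2)}\sum_{k=0}^n\mu(k,A)\bigg\}_{n=0}^\infty\bigg).
\]
It satisfies $\Tr_\omega(BA)=\Tr_\omega(AB)$ for $A\in\Lw$ and bounded $B$; see~\cite[Theorem~6.1.2]{LSZ}.

\subsection{Preliminaries on manifolds}\label{SS:Geometry}
Let $M$ be a non-compact $d$-dimensional manifold of bounded geometry. The following background can be found in~\cite[Appendix~1]{Shubin}; see also~\cite{Kordyukov}.

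The manifold $M$ is complete. We can fix $\rho\in(0,1)$ so small that every ball of radius $5\rho$ lies in the normal coordinate chart at its centre, and has volume density between $\frac12$ and $2$ in that chart. In particular,
\[
c_0:=\inf_{x\in M}|B(x,\rho)|>0.
\]
Choose a maximal $\rho$-separated set $\{p_j\}_{j\in\N}$. It is infinite, since $M$ is complete and non-compact. The open balls of radius $\rho/2$ about the $p_j$ are disjoint, so a comparison of volumes gives a number $N$ such that
\begin{equation}\label{eq:Overlap}
\text{each point of $M$ lies in at most $N$ of the balls $B(p_j,4\rho)$.}
\end{equation}

There is a smooth partition of unity $\{\psi_j\}_{j\in\N}$, with $\psi_j$ supported in $B_j:=B(p_j,2\rho)$, whose derivatives in the normal coordinates at $p_j$ are bounded uniformly in $j$. Reading $\psi_ju$ in these coordinates, one defines the Sobolev space $H^s(M)$, $s\in\N$, by the norm
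\[
\|u\|_{H^s(M)}^2:=\sum_{j\in\N}\|\psi_ju\|_{H^s(\R^d)}^2.
\]
For $s=0$ this is equivalent to the norm of $L_2(M)$.

Elliptic regularity takes the following form. If $P\in EBD^q(M)$, $u\in L_2(M)$, and $Pu\in H^s(M)$ in the sense of distributions, then $u\in H^{s+q}(M)$ and
\[
\|u\|_{H^{s+q}(M)}\leq C_s\big(\|Pu\|_{H^s(M)}+\|u\|_{L_2(M)}\big).
\]
This is the usual interior estimate, applied in each chart and summed using~\eqref{eq:Overlap}. A self-adjoint realisation of $P$ acts on its domain in the sense of distributions, so induction on $l$ gives
\begin{equation}\label{eq:Elliptic}
\|u\|_{H^{lq}(M)}\leq C_l\sum_{i=0}^l\|P^iu\|_{L_2(M)},\quad u\in\operatorname{dom}(P^l).
\end{equation}

\section{Proof of Theorem~\ref{T:Abstract}}\label{S:Abstract}

\begin{lem}\label{L:Main}
Let $S$ and $W$ be bounded operators with $W\geq0$ and $SW\in\Lw$. Then $E_rS^*SE_r$ is trace-class for every $r>0$, and for every integer $n\geq1$,
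\[
-\|SW\|_{1,\infty}^2\leq\sum_{k=0}^{n-1}\mu(k,SWS^*)-\int_{1/n}^\infty\Tr(E_rS^*SE_r)\,dr\leq\|S\|^2.
\]
\end{lem}

\begin{proof}
Both $SE_r$ and $S(W-\frac1n)_+$ are products of $SW$ with a bounded function of $W$, so they are Hilbert--Schmidt. This proves the first claim, and shows that the positive operators
\[
A:=SWS^*,\qquad A_n:=S(W-\tfrac1n)_+S^*
\]
are compact. By~\eqref{eq:Scalar} and functional calculus,
\[
A_n\leq A\leq A_n+\frac{\|S\|^2}n,\qquad A_n\leq n\,(SW)(SW)^*.
\]
Hence~\eqref{eq:MinMax} gives
\[
0\leq\mu(k,A)-\mu(k,A_n)\leq\frac{\|S\|^2}n,\qquad 0\leq\mu(k,A_n)\leq\frac{n\,\|SW\|_{1,\infty}^2}{(k+1)^2}.
\]
Sum the first estimate over $k<n$ and the second over $k\geq n$. Since $\sum_{k\geq n}(k+1)^{-2}\leq\frac1n$, subtracting the two sums yields
\[
-\|SW\|_{1,\infty}^2\leq\sum_{k=0}^{n-1}\mu(k,A)-\Tr(A_n)\leq\|S\|^2.
\]
Finally, $(x-\frac1n)_+=\int_{1/n}^\infty\chi_{[r,\infty)}(x)\,dr$. For an orthonormal basis $\{e_i\}$, the spectral theorem and Tonelli's theorem therefore give
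\[
\Tr(A_n)=\sum_i\int_{1/n}^\infty\|E_rS^*e_i\|^2\,dr=\int_{1/n}^\infty\|SE_r\|_2^2\,dr=\int_{1/n}^\infty\Tr(E_rS^*SE_r)\,dr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Abstract}]
Clearly $TW\in\Lw$, and $F(r):=\Tr(E_rTE_r)$ is defined by Lemma~\ref{L:Main}. We claim that
\begin{equation}\label{eq:LogMean}
\Tr_\omega(TW)=\omega\bigg(\bigg\{\frac1{\log(n+2)}\int_{1/(n+1)}^\infty F(r)\,dr\bigg\}_{n=0}^\infty\bigg).
\end{equation}
For $T=S^*S$ we have $\Tr_\omega(TW)=\Tr_\omega(SWS^*)$, so Lemma~\ref{L:Main} shows that the sequence is bounded and that~\eqref{eq:LogMean} holds. The general case follows by linearity.

The function $F$ is a linear combination of finite non-increasing functions that vanish for $r>\|W\|$. It is therefore integrable on $[\delta,\infty)$ for each $\delta>0$. If $rF(r)\to L$ as $r\downarrow0$, then $F(r)=L/r+o(1/r)$, and so
\[
\int_{1/n}^\infty F(r)\,dr=L\log n+o(\log n),\quad n\to\infty.
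\]
Thus the sequence in~\eqref{eq:LogMean} converges to $L$, which proves~\eqref{eq:Abstract}.

For~\eqref{eq:Heat}, take $S=e^{-tP/2}$ and $T=S^*S$, and note that $\Tr(TE_\eps)=\Tr(E_\eps TE_\eps)$ whenever $TE_\eps$ is trace-class.
\end{proof}

\section{Manifolds of bounded geometry}\label{S:Manifolds}

We keep the notation of Section~\ref{SS:Geometry}, and write $V(R):=|B(x_0,R)|$. We first identify the level sets of the weight~\eqref{eq:weight} and count the balls $B_j$ that meet them.

\begin{lem}\label{L:Levels}
The map $R\mapsto\eps=(1+V(R))^{-1}$ is a decreasing bijection from $[0,\infty)$ onto $(0,1]$, and $\{w\geq\eps\}=B(x_0,R)$. Moreover, the numbers $a_j:=\max_{B_j}w$ satisfy
\[
\#\{j:a_j\geq\eps\}\leq\frac C\eps,\quad\eps>0.
\]
\end{lem}

\begin{proof}
By the Hopf--Rinow theorem, each sphere about $x_0$ lies in the image of a Euclidean sphere under $\exp_{x_0}$. It is thus a null set, so $V$ is continuous and $V(0)=0$. Since $M$ is connected and unbounded, every open annulus about $x_0$ is non-empty, so $V$ is strictly increasing. Also $V(R)\to\infty$, because $|B(p_j,\rho)|\geq c_0$ for all $j$ and~\eqref{eq:Overlap} holds. This proves the first sentence.

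As $w\leq1$, we may assume $\eps\leq1$. Let $R$ correspond to $\eps$, and let $I$ be the set of $j$ with $a_j\geq\eps$, that is, those for which $B_j$ meets $B(x_0,R)$. If $R<\rho$, then $x_0\in B(p_j,4\rho)$ for all $j\in I$, so $\#I\leq N\leq N/\eps$.

Suppose that $R\geq\rho$, and take $j\in I$ and $y\in B_j\cap B(x_0,R)$. On a minimising geodesic from $y$ to $x_0$ there is a point $z$ within distance $\rho$ of $y$ and within distance $R-\rho$ of $x_0$. Then $B(z,\rho)\subseteq B(x_0,R)\cap B(p_j,4\rho)$. By~\eqref{eq:Overlap},
\[
c_0\,\#I\leq\sum_{j\in I}|B(x_0,R)\cap B(p_j,4\rho)|\leq NV(R)\leq\frac N\eps.\qedhere
\]
\end{proof}

\begin{prop}\label{P:Cwikel}
Let $m>d$ be an integer, and let $S:L_2(M)\to H^m(M)$ be bounded. Then, as operators on $L_2(M)$, $M_wS\in\Lw$ and $M_{\chi_{B(x_0,R)}}S$ is trace-class for every $R$.
\end{prop}

\begin{proof}
Normal coordinates identify $B_j$ with a subset of $(-\pi,\pi)^d$, so we may regard $\psi_ju$ as a function on the torus. Let $c_{j,k}(u)$, $k\in\Z^d$, be its Fourier coefficients, and put $\langle k\rangle:=(1+|k|^2)^{1/2}$. By Parseval's identity,
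\[
J:H^m(M)\to\ell_2(\N\times\Z^d),\qquad Ju:=\{\langle k\rangle^mc_{j,k}(u)\}_{j,k},
\]
is bounded. Let $D$ be the diagonal operator on $\ell_2(\N\times\Z^d)$ with entries $a_j\langle k\rangle^{-m}$. Applying Lemma~\ref{L:Levels} for each fixed $k$, we get
\[
\#\{(j,k):a_j\langle k\rangle^{-m}\geq\eps\}\leq\frac C\eps\sum_{k\in\Z^d}\langle k\rangle^{-m}.
\]
The sum converges because $m>d$, so $D\in\Lw$ by~\eqref{eq:Counting}.

At each point, the sum $wu=\sum_jw\psi_ju$ has at most $N$ non-zero terms. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\|wu\|_{L_2(M)}^2\leq N\sum_ja_j^2\,\|\psi_ju\|_{L_2(M)}^2\leq C_1^2\sum_{j,k}a_j^2\,|c_{j,k}(u)|^2=C_1^2\,\|DJu\|^2.
\]
Taking $u$ in the range of $S$, we conclude that $M_wS$ is compact with $\mu(n,M_wS)\leq C_1\,\mu(n,DJS)$ for all $n$. Hence $M_wS\in\Lw$.

If $w$ is replaced by $\chi_{B(x_0,R)}$, only finitely many of the corresponding $a_j$ are non-zero. Then $D$ is trace-class, and the same comparison proves the second claim.
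\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Manifold}]
Choose $l$ with $lq>d$. For real-valued $g\in C_c(\R)$ the operators $P^ig(P)$ are bounded, so $g(P):L_2(M)\to H^{lq}(M)$ is bounded by~\eqref{eq:Elliptic}. Proposition~\ref{P:Cwikel} gives, after taking adjoints, that $g(P)M_w\in\Lw$ and that $g(P)M_{\chi_{B(x_0,R)}}$ is trace-class.

Every $f\in C_c(\R)$ is a linear combination of four non-negative functions in $C_c(\R)$, and hence of four squares $g^2$ with $g$ as above. Theorem~\ref{T:Abstract} therefore applies to $T=f(P)$ and $W=M_w$. In particular, $f(P)M_w\in\Lw$.

Suppose that $P$ has a density of states. For $\eps=(1+V(R))^{-1}$, Lemma~\ref{L:Levels} gives $E_\eps=M_{\chi_{B(x_0,R)}}$, and $\eps\downarrow0$ corresponds to $R\to\infty$. By~\eqref{eq:DOS},
\[
\eps\,\Tr(E_\eps f(P)E_\eps)=\frac{V(R)}{1+V(R)}\cdot\frac{\Tr\big(f(P)M_{\chi_{B(x_0,R)}}\big)}{V(R)}\longrightarrow\int_\R f\,d\nu_P.
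\]
Now~\eqref{eq:Abstract} completes the proof.
\end{proof}

\begin{rem}
The application to Roe's index in~\cite[Chapter~6]{Thesis} uses two variants of the theorem, and the same proof gives both. First, if $P$ is lower-bounded, one may take $g(\lambda)=e^{-t\lambda/2}$, since $P^ie^{-tP/2}$ is bounded. This gives the formula for $e^{-tP}$ whenever the limit in~\eqref{eq:DOS} exists for that function. Second, $P$ may act on sections of a Hermitian vector bundle of bounded geometry. The estimate~\eqref{eq:Elliptic} remains valid~\cite[Appendix~1]{Shubin}, and in Proposition~\ref{P:Cwikel} each entry of $D$ is repeated as many times as the rank of the bundle.
\end{rem}

\begin{ex}
Let $M$ be hyperbolic space of dimension $d\geq2$, and let $P=-\Delta$. Here $V'/V\to d-1$, so Property~(D) fails. For real-valued $g\in C_c(\R)$, the map $\Omega\mapsto\|g(P)M_{\chi_\Omega}\|_2^2$ is a locally finite Borel measure that is invariant under isometries, so it is a multiple of the volume. The quotient in~\eqref{eq:DOS} is then independent of $R$. Hence the density of states exists, and Theorem~\ref{T:Manifold} applies.
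\end{ex}

\section{Discrete metric spaces}\label{S:Discrete}

Since $X$ is infinite and its balls are finite, the distances to $x_0$ form a sequence $r_0<r_1<\cdots$ tending to infinity. Put $b_k:=|B(x_0,r_k)|$.

\begin{proof}[Proof of Theorem~\ref{T:Discrete}]
Take $W=M_w$. Every bounded operator is a linear combination of four positive ones. Since $W\in\Lw$, Theorem~\ref{T:Abstract} therefore applies to every bounded operator on $\ell_2(X)$.

Let $L$ be the limit in the statement. For $0<\eps\leq w(x_0)$, the set $\{w\geq\eps\}$ is finite, and by monotonicity it is a ball $B(x_0,r_k)$ with $k=k(\eps)$. We have $\eps b_k\leq\|W\|_{1,\infty}$ by~\eqref{eq:Counting}, and $k(\eps)\to\infty$ as $\eps\downarrow0$ because $w>0$. Hence
\[
\eps\,\Tr\big(E_\eps(T-L)E_\eps\big)=\eps b_k\bigg(\frac{\Tr\big(TM_{\chi_{B(x_0,r_k)}}\big)}{b_k}-L\bigg)\longrightarrow0.
\]
By~\eqref{eq:Abstract}, $\Tr_\omega((T-L)W)=0$, which is the first formula. Taking $T=f(H)$ gives the second.

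Now let $w$ be the weight~\eqref{eq:weight}. For $\eps>(1+b_0)^{-1}$ we have $E_\eps=0$. For $(1+b_{k+1})^{-1}<\eps\leq(1+b_k)^{-1}$ we have $\Tr(E_\eps)=b_k$, so that
\[
\frac{b_k}{1+b_{k+1}}\leq\eps\,\Tr(E_\eps)\leq1.
\]
The upper bound and~\eqref{eq:Counting} give $M_w\in\Lw$. Under~\eqref{eq:C} the lower bound tends to $1$, and then~\eqref{eq:Abstract} with $T=1$ gives $\Tr_\omega(M_w)=1$.
\end{proof}

\end{document}
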